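\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\SA}{{\sf A}}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CG}{\mathcal G}
\newcommand{\gn}{\mathfrak n}
\newcommand{\id}{\mathbf 1}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weyl operators on convex domains]
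{Eigenvalues of Weyl operators on convex domains and the symplectic wet part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the order of the eigenvalue counting functions of the Weyl operator whose symbol is the indicator of an arbitrary convex body $\Om\subset\R^{2d}$. For small $s>0$, the number of eigenvalues below $-s$ is comparable with $s^{-2}W(s)$, and so is the excess of the number of eigenvalues above $s$ over the Weyl term. Here $W(s)$ is the volume of a symplectic version of the wet part of $\Om$. The constants depend only on $d$, so the estimates are uniform in the body, in the threshold $s$ and in Planck's constant.

It follows that the eigenvalues of every convex body decay at a rate between $k^{-1}(\log k)^{2d-1}$ and $k^{-1/2-1/(4d)}$, and that the rate is determined by the floating bodies of $\Om$. We also obtain Szeg\H{o}'s formula with a sharp remainder for all convex bodies.
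\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For a symbol $a\in L^2(\R^{2d})$, $d\ge1$, let
\[
(\op(a)f)(x)=\frac1{(2\pi)^d}\iint e^{i(x-y)\cdot\xi}\,a\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi
\]
be its Weyl quantization. We study the operator $\SA=\SA_\Om=\op(\id_\Om)$ for a bounded set $\Om\subset\R^{2d}$. It is self-adjoint and Hilbert--Schmidt, and its quadratic form is the integral of the Wigner distribution over $\Om$, see \cite{Fl,Le}. Its positive and negative eigenvalues are denoted by $\lambda_k^{(+)}$ and $-\lambda_k^{(-)}$, both sequences $\lambda_k^{(\pm)}$ being non-increasing. We set $n_\pm(s;\SA)=\#\{k:\lambda_k^{(\pm)}>s\}$.

There are two standard asymptotic regimes. In the first, $\Om$ is fixed and $k\to\infty$. Ramanathan and Topiwala \cite{RT} proved that $\lambda_k^{(\pm)}=O(k^{-3/4})$ for piecewise smooth planar domains, and that annuli attain this order. Derkach and Sobolev \cite{DS} obtained the bound $O(k^{-1}\log k)$ for polygons, together with an asymptotic formula for a smoothly truncated sector. They also proved the bound $O(k^{-1/2-1/(4d)})$ for smooth convex bodies of positive curvature.

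In the second regime $\Om$ is large, and one asks how many eigenvalues stay away from $0$ and $1$. For products of projections in space and in frequency this leads to the Landau--Widom formula \cite{LW} and to Widom's conjecture, proved in \cite{So13}; see \cite{KL} for recent uniform bounds. For smoothed indicators of dilated domains a two-term formula was found in \cite{Ol}. Related work concerns the edges of the spectrum: for convex $\Om$ the inequality $\SA\le1$ can fail \cite{DDL}, but for $d=1$ the norm of $\SA$ is bounded by an absolute constant \cite{Tr}.

These results show that the spectrum is sensitive to the shape of $\partial\Om$. They leave open which geometric quantity governs it. We answer this question for convex sets, in both regimes and in the whole range between them.

\subsection{Main result}
Let $\Om$ be a convex body, i.e.\ a compact convex set with non-empty interior. The (centred) \emph{Macbeath region} of an interior point $z=(x,\xi)$ is
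\[
M(z)=(\Om-z)\cap(z-\Om).
\]
We measure it by its smallest symplectic shadow. For a symmetric convex body $M$ put
\[
q_m(M)=\inf_L|LM|,\qquad q(M)=\min_{1\le m\le d}q_m(M).
\]
Here $L:\R^{2d}\to\R^{2m}$ runs over the maps formed by $m$ conjugate pairs of a linear symplectic coordinate system, and $|\cdot|$ is the volume in $\R^{2m}$. Write $q_m(z)=q_m(M(z))$ and $q(z)=q(M(z))$. We call $\{z:q(z)<s\}$ the \emph{symplectic wet part} of $\Om$, and set
\[
W(s)=|\{z\in\Om:q(z)<s\}|,\qquad q_*=\min\{1,\sup\nolimits_z q(z)\}.
\]
Finally, for a compact self-adjoint operator $X$, let $N(s;X)$ be the number of its eigenvalues at distance greater than $s$ from the set $\{0,1\}$.

\begin{thm}\label{thm:main}
Let $\Om\subset\R^{2d}$ be a convex body. Then
\begin{equation}\label{eq:main1}
N(s;\SA_\Om)\lesssim s^{-2}W(s),\qquad 0<s\le1,
\end{equation}
and
\begin{equation}\label{eq:main2}
n_-(s;\SA_\Om)\ \asymp\ n_+(s;\SA_\Om)-\frac{|\Om|}{(2\pi)^d}\ \asymp\ s^{-2}W(s),\qquad 0<s\le cq_*.
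\end{equation}
The number $c>0$ and the implicit constants depend only on $d$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item A change of Planck's constant is a dilation of $\Om$, so the theorem is uniform in that parameter as well.
\item Let $\Om$ be a ball of radius $R\ge2$. At distance $\delta\ge R^{-1}$ from the boundary, $q\asymp\delta^{3/2}R^{1/2}$. Hence $s^{-2}W(s)\asymp R^{2d-4/3}s^{-4/3}$ for $R^{-1}\le s\le1$. For the cube $[0,R]^{2d}$ one has $W(1)\asymp R^{2d-2}\log R$, which is the order of the second term in Widom's formula.
\item The theorem gives orders of magnitude only. It does not give asymptotic coefficients, such as the one found in \cite{DS}, or a uniform bound for $\|\SA_\Om\|$. No lower bound is possible for the number of eigenvalues above $1$, since balls have none \cite{Fl,LO}.
\end{enumerate}
\end{rem}

For a fixed body the symplectic structure drops out. Let $w(s)=|\{z:|M(z)|<s\}|$. For small $s$ this is comparable with the volume of the usual wet part, that is, of the complement in $\Om$ of its floating body, see \cite{BL}.

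\begin{cor}\label{cor:decay}
For every convex body, $n_\pm(s;\SA_\Om)\asymp s^{-2}w(s)$ as $s\to0$, and
\[
k^{-1}(\log k)^{2d-1}\lesssim\lambda_k^{(\pm)}\lesssim k^{-\frac12-\frac1{4d}},\qquad k\to\infty,
\]
with constants depending on $\Om$. The left-hand side is the exact order for every polytope. The right-hand side is the exact order if and only if $\Om$ has positive affine surface area.
\end{cor}

In the semiclassical regime the size of the boundary is measured by $W(1)$.

\begin{cor}\label{cor:szego}
For every convex body, with constants depending only on $d$,
\[
\tr\,\dist(\SA_\Om,\{0,1\})^2\asymp\sum_k\big(\lambda_k^{(-)}\big)^2\asymp W(1).
\]
If $f\in C^2(\R)$ and $f(0)=f'(0)=0$, then
\[
\big|\tr f(\SA_\Om)-(2\pi)^{-d}f(1)|\Om|\big|\lesssim\|f''\|_\infty W(1).
\]
If $\Om$ lies in a ball of radius $R$, then $W(1)\lesssim R^{2d-4/3}$.
\end{cor}

\subsection{The method}
In the spirit of \cite{Fe}, we cut $\Om$ into Macbeath regions and count the states carried by each of them. A region $M$ with $q(M)<1$ contributes about $q^{-2}|M|$ singular values of size $q$. This follows from the dual symbol of \cite{DS}, applied in some of the variables. Macbeath regions were used for Hankel operators on convex sets in \cite{BP}.

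The operators attached to different regions overlap, and the main task is to add up their contributions. For this we use three ingredients.

The first is the outer billiard parametrization of the exterior of $\Om$, see \cite{Ta}. Its homogeneity shows that $W(s)/s$ is almost decreasing. It also yields disjoint boxes outside $\Om$ on which $\SA$ can be tested.

The second is an elementary lemma which takes the place of almost orthogonality in operator norm. It compares a Weyl operator with a banded matrix, using only the exact value of the Hilbert--Schmidt norm.

The third is a Tauberian argument. By testing $\SA$ at many values of $q$ at once, we show that a few large eigenvalues cannot account for the result of the test.

\subsection{Plan of the paper}
Sect.~\ref{sect:pdo} and \ref{sect:compact} contain the facts on pseudodifferential and compact operators that we need. In Sect.~\ref{sect:cells} we decompose $\Om$ into cells, and in Sect.~\ref{sect:wet} we study the function $W$. The upper bounds are proved in Sect.~\ref{sect:upper}. Test operators are constructed in Sect.~\ref{sect:test}. The proofs are completed in Sect.~\ref{sect:proofs}.

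\subsection{Notational conventions}
\emph{Sets.} $\BB$ is the unit ball, $E^\circ$ is the polar of $E$, and $J(x,\xi)=(\xi,-x)$.

\emph{Operators.} $\|\cdot\|_p$ is the Schatten--von Neumann (quasi-)norm. Recall that $\|\cdot\|_p^p$ is subadditive for $p\le1$. By $n(s;X)$ we denote the number of singular values of $X$ greater than $s$.

\emph{Bounds.} We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Unless stated otherwise, the positive constants $c$, $C$ depend only on $d$ and on auxiliary exponents, and never on $\Om$.

\section{Pseudodifferential operators: preliminaries}\label{sect:pdo}

\subsection{Ellipsoids}
Let $E=\Sigma^{1/2}\BB$, where $\Sigma$ is a positive definite matrix. By Williamson's theorem there are linear symplectic coordinates $z=(z^1,\dots,z^d)$, $z^i\in\R^2$, in which
\[
E=\Big\{\sum\nu_i^{-1}|z^i|^2\le1\Big\},\qquad JE^\circ=\Big\{\sum\nu_i|z^i|^2\le1\Big\},\qquad \nu_1\le\dots\le\nu_d.
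\]
We call the $\nu_i$ the \emph{parameters} of $E$. The set $E+\tau JE^\circ$ is, up to a factor $2$, the ellipsoid with parameters $\nu_i+\tau^2/\nu_i\ge2\tau$.

We have (cf.\ \cite{BJ})
\begin{equation}\label{eq:qm}
q_m(E)\asymp\nu_1\cdots\nu_m.
\end{equation}
Indeed, put $Y=L\Sigma^{1/2}$ and $S=\Sigma^{-1/2}J\Sigma^{-1/2}$. The singular values of $S$ are the numbers $\nu_i^{-1}$, each taken twice, so
\[
1=\det(YSY^T)\le(\nu_1\cdots\nu_m)^{-2}\det(YY^T).
\]
Equality holds for $Lz=(z^1,\dots,z^m)$. Since $|LE|^2\asymp\det(YY^T)$, this proves \eqref{eq:qm}. In particular,
\begin{equation}\label{eq:theta}
\theta(E):=\prod_i\min\{1,\nu_i\}\asymp\min\{1,q(E)\},\qquad |E+JE^\circ|\asymp\theta(E)^{-2}|E|,
\end{equation}
and $q(E)\asymp\nu_1$ whenever $q(E)\gtrsim1$.

\subsection{Generalities}
An affine symplectic change of variables replaces $\op(a)$ by a unitarily equivalent operator. Also,
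\begin{equation}\label{eq:planch}
\tr\big(\op(a)\op(b)^*\big)=(2\pi)^{-d}\int a\overline b\,dz.
\end{equation}
The Calder\'on--Vaillancourt theorem and \cite[Theorem 2.6]{So14} give, for $0<p\le1$ and some $k=k(d,p)$,
\begin{equation}\label{eq:cv}
\|\op(a)\|\lesssim\max_{|\alpha|\le k}\sup|\partial^\alpha a|,\qquad
\|\op(a)\|_p^p\lesssim\sum_Q\max_{|\alpha|\le k}\sup_Q|\partial^\alpha a|^p,
\end{equation}
where $Q$ runs over the cubes of the unit lattice.

A symbol is \emph{adapted} to $y+E$ if it has the form $a_0(\Sigma^{-1/2}(z-y))$, with $a_0$ in a bounded subset of the Schwartz space. Let $a\#b$ be the symbol of $\op(a)\op(b)$. Let $a\star b$ be the sum of the first $k$ terms of its Moyal expansion, so that $\supp(a\star b)\subset\supp a\cap\supp b$. We use two standard facts, see \cite[Sect.~18.4, 18.5]{Ho}.

First, let $a,b$ be adapted to $y+E$, and let $\nu_1\gtrsim1$. Then the term of order $l$ in the expansion is $\nu_1^{-l}$ times an adapted symbol, and
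\begin{equation}\label{eq:moyal}
\nu_1^{k}(a\#b-a\star b)\quad\text{is adapted to } y+E.
\end{equation}
Second, let all derivatives of $a,b$ be bounded, and let their supports be at distance at least $R\ge1$. Integration by parts in the formula for $a\#b$ gives, for all $\alpha$ and $k$,
\begin{equation}\label{eq:local}
|\partial^\alpha(a\#b)(z)|\lesssim\big(R+\dist(z,\supp b)\big)^{-k}.
\end{equation}

\subsection{A partial dual symbol}
Write $z=(z',z'')$ with $z'=(z^1,\dots,z^m)$. Let $U_m$ be the unitary operator which changes the sign of $x_1,\dots,x_m$. The identity of \cite[Theorem 2.2]{DS}, applied in these variables, reads
\begin{equation}\label{eq:dual}
\op(a)=\op(a^*)U_m,\qquad a^*(z',z'')=\pi^{-m}\int e^{-2iJz'\cdot\omega}a(\omega,z'')\,d\omega.
\end{equation}
Conjugation by $U_m$ changes the sign of $z'$ in the symbol.

\begin{lem}\label{lem:cell}
If $a$ is adapted to $y+E$ and $0<p\le1$, then
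\[
\|\op(a)\|\lesssim\theta(E),\qquad\|\op(a)\|_p^p\lesssim\theta(E)^{p-2}|E|.
\]
\end{lem}

\begin{proof}
Take Williamson coordinates centred at $y$, and apply \eqref{eq:dual} in the planes where $\nu_i<1$. Then $a^*/\theta(E)$ is adapted to the ellipsoid with parameters $\max\{\nu_i,\nu_i^{-1}\}\ge1$. Its volume is $\theta(E)^{-2}|E|$, so the claim follows from \eqref{eq:cv}.
\end{proof}

\section{Compact operators}\label{sect:compact}

Let $X$ be compact and self-adjoint. For every finite rank orthogonal projection $P$,
\begin{equation}\label{eq:N}
N(s;X)\le3n(s;X-P).
\end{equation}
Indeed, $X-P$ is the sum of a self-adjoint operator of norm at most $s$ and one of rank $n(s;X-P)$. A perturbation of rank $r$ creates at most $r$ eigenvalues in each spectral gap, and here there are at most three gaps to consider. Conversely, $N(s;X)=n(s;X-P)$ for $P=\id_{(1/2,\infty)}(X)$. Hence, for compact self-adjoint $X$ and $Y$,
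\begin{equation}\label{eq:Npert}
N(2s;X+Y)\le3N(s;X)+3n(s;Y).
\end{equation}

In the next lemma $D$ should be thought of as the local part of a Gram matrix $\Gamma$. No bound on $\|\Gamma\|$ is required.

\begin{lem}\label{lem:model}
Let $\Phi$ be a Hilbert--Schmidt operator between two Hilbert spaces. Let $\Gamma=\Phi^*\Phi$, let $\Phi=U\Gamma^{1/2}$ be the polar decomposition, and let $Q=U^*U$. Suppose that $B$, $D$ are self-adjoint Hilbert--Schmidt operators with $\tr\Gamma D=\tr D^2$. Then
\[
\|B-UDU^*\|_2^2+\|D-QDQ\|_2^2\le\|B\|_2^2-\|D\|_2^2+2\|D\|\,\|\Phi\Phi^*-B\|_1.
\]
\end{lem}

\begin{proof}
Let $X=UDU^*$. Then $\|D-QDQ\|_2^2=\|D\|_2^2-\|X\|_2^2$ and $\tr\Phi\Phi^*X=\tr\Gamma D=\|D\|_2^2$. Thus the left-hand side equals $\|B\|_2^2-\|D\|_2^2+2\tr(\Phi\Phi^*-B)X$.
\end{proof}

\begin{lem}\label{lem:frame}
Let $K_j$, $B_j$ be finitely many self-adjoint operators with norms $\lesssim1$. Suppose that $\tr B_iB_j=0$ for $i\ne j$, and that
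\[
\sum\|K_j\|_1\le\gn,\qquad\sum\|K_j^2-B_j\|_1\le\e\gn,\qquad 0<\e\le1\le\gn.
\]
Put $\Phi(f_j)_j=\sum K_jf_j$, $D=\bigoplus K_j^2$ and $B=\sum B_j$. Then there is an operator $\Psi$ with $\|\Psi\|\lesssim1$ such that
\[
\|\Psi-\Phi\|_2^2+\|\Psi^*\Psi-D\|_1+\|\Psi\Psi^*-B\|_1+\|\Psi\Psi^*-B\|_2^2\lesssim\e^{1/6}\gn.
\]
\end{lem}

\begin{proof}
The operator $D$ is the diagonal of $\Gamma$, and $\|B\|_2^2-\|D\|_2^2=\sum\tr(B_j^2-K_j^4)\lesssim\e\gn$. So Lemma \ref{lem:model} applies with right-hand side $O(\e\gn)$. For $\Psi=UD^{1/2}$ this bounds the last term.

Next,
\[
\Gamma-D=U^*(\Phi\Phi^*-B)U+U^*(B-UDU^*)U+(QDQ-D).
\]
Hence the sum of the $r$ largest singular values of $\Gamma-D$ is $O(\e\gn+\sqrt{r\e\gn})$. Since $\Gamma\ge0$, we also have $\lambda_k^{(+)}(D-\Gamma)\le\lambda_k^{(+)}(D)\le(\gn/k)^2$. Take $r\asymp\e^{-1/3}\gn$. As $\tr\Gamma=\tr D$, we get
\[
\|\Gamma-D\|_1=2\tr(D-\Gamma)_+\lesssim\e^{1/3}\gn.
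\]
The Powers--St\o rmer inequality \cite{PS} gives $\|\Psi-\Phi\|_2^2\le\|D^{1/2}-\Gamma^{1/2}\|_2^2\le\|D-\Gamma\|_1$. The two trace norm bounds follow, because $\|\Phi\|_2^2$ and $\|\Psi\|_2^2$ are at most $\tr D\lesssim\gn$.
\end{proof}

\section{Decomposition of a convex body}\label{sect:cells}

\subsection{The entropic parametrization}
For $\z\in\R^{2d}$ consider the probability density proportional to $e^{\z\cdot y}\id_\Om(y)$. Let $z(\z)$ be its mean and $\Sigma(\z)$ its covariance matrix, and put $E(\z)=\Sigma(\z)^{1/2}\BB$.

The map $\z\mapsto z(\z)$ is a diffeomorphism onto the interior of $\Om$, with Jacobi matrix $\Sigma(\z)$. The function $\log\int_\Om e^{\z\cdot y}dy$ and its Legendre transform are self-concordant \cite{BE}. By \cite[Theorem 2.1.1]{NN}, this implies that $z(\z)+E(\z)\subset\Om$, and that
\begin{equation}\label{eq:slow}
\tfrac12E(\z)\subset E(\eta)\subset2E(\z)\quad\text{if}\quad \eta\in\z+\tfrac12E(\z)^\circ\ \text{ or }\ z(\eta)\in z(\z)+\tfrac12E(\z).
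\end{equation}
Consequently, for $r\le1/2$, each of the inclusions $\eta\in\z+rE(\z)^\circ$ and $z(\eta)\in z(\z)+rE(\z)$ implies the other with $r$ replaced by $4r$.

A log-concave density $f$ with zero mean and identity covariance satisfies $f(0)\ge c$ and $f(v)\le Ce^{-c|v|}$, see \cite{LV,Fr}. In our case this gives
\begin{equation}\label{eq:lc}
c\,|\Sigma(\z)^{-1/2}(y-z(\z))|\le C+\z\cdot(z(\z)-y),\qquad y\in\Om.
\end{equation}
In particular,
\begin{equation}\label{eq:height}
\z\cdot(y-z(\z))\le C\quad\text{for } y\in\Om,\qquad\text{and hence}\quad\z\in CE(\z)^\circ.
\end{equation}

\begin{lem}\label{lem:cap}
Let $y\in\Om$ and $\z\cdot(z(\z)-y)\le R$, where $R\ge1$. Then $y\in z(\z)+CRE(\z)$ and $M(y)\subset CRE(\z)$. Moreover, $E(\z)\subset CrE(r\z)$ for all $r\ge1$.
\end{lem}

\begin{proof}
For $v\in M(y)$, add the inequalities \eqref{eq:lc} at the points $y+v$ and $y-v$. This proves the first assertion.

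Let $y_0$ maximize $\z\cdot y$ on $\Om$, and put $y=y_0+(z(\z)-y_0)/r$. Then $M(y)\supset r^{-1}E(\z)$, and
\[
r\z\cdot(z(r\z)-y)\le r\z\cdot(y_0-y)=\z\cdot(y_0-z(\z))\le C.
\]
It remains to apply the first assertion to $r\z$.
\end{proof}

Thus $E(\z)\subset M(z(\z))\subset CE(\z)$. We write $q[\z]=q(z(\z))$ and $q_m[\z]=q_m(z(\z))$. These numbers are comparable with $q(E(\z))$ and $q_m(E(\z))$, and
\begin{equation}\label{eq:scale}
q_m[r\z]\gtrsim r^{-2m}q_m[\z],\qquad r\ge1.
\end{equation}

\subsection{Cells}
Choose a maximal family of points $\z_j$ such that the sets $z_j+E_j/200$ are disjoint, where $z_j=z(\z_j)$ and $E_j=E(\z_j)$. Put
\[
\CC_j=z_j+\tfrac1{10}E_j,\qquad\CB_j=\z_j+\tfrac1{10}E_j^\circ,\qquad T_j=E_j+JE_j^\circ,\qquad q_j=q(z_j).
\]
By \eqref{eq:slow}, the sets $z_j+E_j/40$ cover the interior of $\Om$, and the sets $\CB_j$ cover $\R^{2d}$. Comparing volumes we obtain the packing property:
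\begin{equation}\label{eq:pack}
\#\{i:\ z_i\in z_j+RE_j,\ R^{-1}E_j\subset E_i\subset RE_j\}\le C(R).
\end{equation}
In particular, each $\CC_j$ meets boundedly many other $\CC_i$, and the same is true of the sets $\z_j+\frac12E_j^\circ$. Hence there are real functions $\varphi_j$, supported in $\CC_j$ and adapted to $z_j+E_j$, such that $\sum\varphi_j^2=1$ in the interior of $\Om$.

The functions $q_m(z)$ on $\CC_j$ and $q_m[\z]$ on $\CB_j$ are comparable with $q_m(z_j)$. We use this freely to compare sums over cells with integrals over $\Om$.

\section{The symplectic wet part}\label{sect:wet}

From now until Sect.~\ref{subsect:approx} we assume that $\partial\Om$ is smooth and has positive curvature. No constant will depend on this assumption.

\subsection{Parametrization of the exterior}
Let $h$ be the support function of $\Om$. For $\z\ne0$, the point $y(\z)=\nabla h(\z)$ is the boundary point with outer normal $\z$. For $\tau\ne0$ put
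\[
w_\tau(\z)=y(\z)+\tfrac\tau2J\z.
\]
The correspondence $w_1(\z)\mapsto w_{-1}(\z)$ is the outer billiard map \cite{Ta}.

\begin{lem}
The map $w_\tau$ is a diffeomorphism of $\R^{2d}\setminus\{0\}$ onto $\R^{2d}\setminus\Om$. Its Jacobian equals $\sum_{m=1}^d\tau^{2m}D_m(\z)$, where $D_m\ge0$ is homogeneous of degree $2m-2d$.
\end{lem}

\begin{proof}
For positive definite $\Sigma$ we have $\det(\Sigma+\tau J/2)=\prod(\nu_i^2+\tau^2/4)$. By continuity, $\det(h''+\tau J/2)$ is an even polynomial in $\tau$ with non-negative coefficients. Its leading coefficient is $4^{-d}$, and its constant term is $\det h''=0$. Since $h''$ is homogeneous of degree $-1$, the second assertion follows, and $w_\tau$ is a local diffeomorphism.

The point $w_\tau(\z)\ne y(\z)$ lies in the tangent hyperplane at $y(\z)$, and so outside $\Om$. If $w_\tau(\z)=w_\tau(\eta)$, then $(\z-\eta)\cdot(y(\z)-y(\eta))=0$. Strict convexity gives $y(\z)=y(\eta)$, and then $\z=\eta$. Finally, $w_\tau$ is a proper map into the connected set $\R^{2d}\setminus\Om$, so it is onto.
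\end{proof}

Let $\mu_m=D_m\,d\z$ and $\mu=\sum\mu_m$. Both $w_1$ and $w_{-1}$ carry $\mu$ to Lebesgue measure. By Lemma \ref{lem:cap} and \eqref{eq:height}, $w_\tau(\CB_j)\subset z_j+C(E_j+\tau JE_j^\circ)$. Take for $\tau$ the parameter $\nu_m$ of $E_j$ and compare volumes. This gives
\begin{equation}\label{eq:mum}
\mu_m(\CB_j)\lesssim q_m(z_j)^{-2}|E_j|.
\end{equation}

\subsection{Regularity of $W$}
Denote
\[
V(s)=s^{-2}W(s),\qquad I(s)=\int_{\{q\ge s\}}q(z)^{-2}\,dz.
\]

\begin{prop}\label{prop:W}
Let $0<s\le1$ and $t\ge s$. Then
\begin{gather}
I(s)\lesssim V(s),\qquad W(t)\lesssim(t/s)^2W(s),\label{eq:doubling}\\
\mu\{q[\z]\ge t\}\lesssim(s/t)V(s),\label{eq:muup}\\
tV(t)\lesssim sV(s)\quad\text{if } t\le1.\label{eq:mono}
\end{gather}
Moreover, there is a constant $c_0>0$ such that
\begin{equation}\label{eq:mulow}
\mu\{q[\z]\ge c_0t\}\gtrsim V(t),\qquad 0<t\le cq_*.
\end{equation}
\end{prop}

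\begin{proof}
\emph{Step 1.} The map $\z\mapsto z(\z)+J\z/2$ is injective, because $z(\z)$ is the gradient of a strictly convex function. Its Jacobian is
\[
\det\Sigma\,\prod_i\big(1+(2\nu_i)^{-2}\big)\ge(1+cq^{-2})\det\Sigma.
\]
So the image of $\{q[\z]\ge t\}$ has volume at least $|\Om|-W(t)+cI(t)$. Its part outside $\Om$ has volume at least $cI(t)-W(t)$.

Take a point of this part and write it as $z(\z)+J\z/2=y(\eta)+J\eta/2$. Then $\eta-\z$ is orthogonal to $y(\eta)-z(\z)$. By \eqref{eq:height},
\[
\eta\cdot(z(\eta)-z(\z))\le\eta\cdot(y(\eta)-z(\z))=\z\cdot(y(\eta)-z(\z))\le C.
\]
Lemma \ref{lem:cap} gives $q[\eta]\ge c_0q[\z]$ with some $c_0\in(0,1)$. Therefore
\begin{equation}\label{eq:step1}
I(t)\lesssim W(t)+\mu\{q[\z]\ge c_0t\}.
\end{equation}

\emph{Step 2.} Dilation by $r$ multiplies $\mu_m$ by $r^{2m}$. Choose $r^{2m}=t/s$, and use \eqref{eq:scale} and \eqref{eq:mum}:
\[
\mu_m\{q[\z]\ge t\}\le\frac st\,\mu_m\{q_m[\z]\ge cs\}\lesssim\frac st\int_\Om\max\{q,s\}^{-2}dz.
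\]
Summing over $m$ we get
\begin{equation}\label{eq:step2}
\mu\{q[\z]\ge t\}\lesssim(s/t)\big(I(s)+V(s)\big).
\end{equation}

\emph{Step 3.} Let $\e\le c_0$ and $t\le1$. Since $I(\e t)+V(\e t)\le I(t)+\e^{-2}V(t)$, the bounds \eqref{eq:step1} and \eqref{eq:step2} give $I(t)\lesssim\e I(t)+\e^{-1}V(t)$. For small $\e$ the first term is absorbed, so $I\lesssim V$. The second bound in \eqref{eq:doubling} follows from $W(t)\le W(s)+t^2I(s)$. Now \eqref{eq:muup} follows from \eqref{eq:step2}.

\emph{Step 4.} Suppose that $\Om_t=\{q\ge t\}$ is non-empty. For $y\in\Om$ we have $M((1-\e)y+\e z)\supset\e M(z)$. Hence $(1-\e)\Om+\e\Om_t\subset\Om_{\e^{2d}t}$, and the Brunn--Minkowski inequality yields $W(\e^{2d}t)\le2d\e W(t)$. Thus $W(Ct)\ge2W(t)$, and so $I(t)\gtrsim V(t)$, for $t\le t_0:=cq_*$. If $c$ is small, the term $W(t)=t^2V(t)$ in \eqref{eq:step1} can be absorbed. This proves \eqref{eq:mulow}.

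For $t\le t_0$, the bound \eqref{eq:mono} follows from \eqref{eq:mulow} and \eqref{eq:muup} if $s\le c_0t$, and from \eqref{eq:doubling} otherwise. It extends to $t\le1$ because
\begin{equation}\label{eq:top}
W(1)\le W(2q_*)\lesssim W(cq_*).\qedhere
\end{equation}
\end{proof}

\subsection{Good cells}
We call an index $j$ \emph{good} if there is a set $\Xi_j\subset\CB_j\setminus\{0\}$ with $\mu(\Xi_j)\ge\kappa|T_j|$ such that every $\z\in\Xi_j$ has the following properties:
\begin{enumerate}
\item[(a)] the two sets $w_{\pm1}(\z)+\kappa T_j$ do not meet $\Om$;
\item[(b)] $y(\z)\in\tilde y+JE_j^\circ$ for some $\tilde y\in z_j+CE_j$ with $\tilde y+\kappa E_j\subset\Om$.
\end{enumerate}
The constant $\kappa=\kappa(d)\in(0,1)$ is fixed by the next proposition.

\begin{prop}\label{prop:good}
If $\kappa$ is small enough, then for each $t\le cq_*$ there is a set $\CG(t)$ of good indices such that $q_j\asymp t$ for $j\in\CG(t)$, and $\sum_{j\in\CG(t)}|E_j|\gtrsim W(t)$.
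\end{prop}

\begin{proof}
By \eqref{eq:mulow} and \eqref{eq:muup}, the set $\{c_0t\le q[\z]\le Ct\}$ has $\mu$-measure $\gtrsim V(t)$. Consider the $\CB_j$ that meet it. For these, $q_j\asymp t$ and $\mu(\CB_j)\lesssim|T_j|\asymp t^{-2}|E_j|$. Also, $\sum|T_j|\lesssim V(t)$ by \eqref{eq:doubling}.

For large $C$ the convex set
\[
S_j=\big(\Om\cap(z_j+CE_j)\big)+\tfrac12J\CB_j
\]
contains $w_1(\CB_j)$. Let $\Xi_j$ consist of those $\z\in\CB_j\setminus\{0\}$ for which $w_1(\z)+\e T_j\subset S_j$ and the sets $w_{\pm1}(\z)+\e T_j$ miss $\Om$.

For any other $\z\in\CB_j$, one of the points $w_{\pm1}(\z)\in z_j+CT_j$ lies within $\e T_j$ of the boundary of the convex set $S_j$ or $\Om$. Hence $\mu(\CB_j\setminus\Xi_j)\lesssim\e|T_j|$. Fix $\e$ so small that $\sum\mu(\Xi_j)\gtrsim V(t)$. Let $\CG(t)$ consist of the $j$ with $\mu(\Xi_j)\ge\kappa|T_j|$. For small $\kappa$ these indices satisfy $\sum|T_j|\gtrsim V(t)$, and (a) holds.

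To check (b), put $w^0=z_j+J\z_j/2$. Since $w_1(\z)-w^0\in CT_j$, for $\kappa\le c\e$ we can write $w_1(\z)=(1-\kappa)w+\kappa w^0$ with $w\in S_j$. Let $w=y+J\eta/2$ as in the definition of $S_j$. Then $\tilde y=(1-\kappa)y+\kappa z_j$ has the required properties.
\end{proof}

\section{Upper bounds}\label{sect:upper}

For $0<u\le1$ define
\[
\SA_u=\op\Big(\sum_{q_j<u}\varphi_j^2\Big),\qquad B=\SA-\SA_1,\qquad P=\id_{(1/2,\infty)}(B).
\]

\begin{prop}\label{prop:bulk}
For $1/2\le p\le2$ we have $\|B-P\|_p^p\lesssim W(1)$.
\end{prop}

\begin{proof}
\emph{Step 1: a partition of unity for the Moyal product.} Fix the order $k=26$ in the definition of $\star$. We construct real symbols $c_j$, for $q_j\ge1$, supported in $\CC_j$ and adapted to $z_j+E_j$, such that
\begin{equation}\label{eq:part}
r:=\sum_jc_j\star c_j-1=O(q^{-k}).
\end{equation}
Here $O(q^{-l})$ means a bound $Cq_j^{-l}$ on each $\CC_j$ with $q_j\ge1$, for the function and for its derivatives in the coordinates where $E_j$ is the unit ball.

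For $c_j=\varphi_j$ we have $r=O(q^{-1})$. Suppose that $r=O(q^{-l})$, and replace each $c_j$ by $(1-r/2)c_j$. The sum becomes $(1-r/2)^2(1+r)+O(q^{-l-1})=1+O(q^{-l-1})$. After finitely many steps we obtain \eqref{eq:part}.

\emph{Step 2: the banded model.} Let $\La\ge1$, and keep only the finitely many indices with $q_j\ge\La$. Write $i\sim j$ if $\CC_i\cap\CC_j\ne\emptyset$. Put
\[
K_j=\op(c_j),\quad\Phi(f_j)_j=\sum K_jf_j,\quad B_\La=\sum\op(c_j\star c_j),\quad D=(\id_{i\sim j}K_iK_j)_{i,j}.
\]
Then $\|D\|\lesssim1$. By \eqref{eq:doubling},
\[
\sum_{q_j\ge\La}q_j^{-k}|E_j|\lesssim\delta:=\La^{2-k}W(1).
\]
By \eqref{eq:moyal} and Lemma \ref{lem:cell}, $\|K_j^2-\op(c_j\star c_j)\|_1\lesssim q_j^{-k}|E_j|$. Hence $\|\Phi\Phi^*-B_\La\|_1\lesssim\delta$, and by \eqref{eq:planch},
\[
\tr\Phi^*\Phi D=\tr D^2=\sum_{i\sim j}\tr K_i^2K_j^2=\|B_\La\|_2^2+O(\delta).
\]
Lemma \ref{lem:model} now gives $\|B_\La-UDU^*\|_2^2+\|D-QDQ\|_2^2\lesssim\delta$. The operators $UDU^*$ and $QDQ$ have the same non-zero eigenvalues. Therefore \eqref{eq:Npert} implies, for all $s>0$,
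\begin{equation}\label{eq:four}
N(s;B)\lesssim n(cs;B-B_\La)+n(cs;B_\La-UDU^*)+n(cs;QDQ-D)+n(cs;D^2-D).
\end{equation}

\emph{Step 3.} Each row of $D^2-D$ has boundedly many non-zero entries
\[
\sum_{l:\ l\sim i,\ l\sim j}K_iK_l^2K_j-\id_{i\sim j}K_iK_j.
\]
Let $q_i\ge C\La$. Up to an error of trace norm $O(q_i^{-k}|E_i|)$, this entry has the symbol $(c_i\star r)\star c_j$. By \eqref{eq:part}, the entry itself has trace norm $O(q_i^{-k}|E_i|)$. In the other rows each entry satisfies $\|\cdot\|_p^p\lesssim|E_i|$ for any $p\le1$, and these volumes add up to at most $CW(C\La)\lesssim\La^2W(1)$. Thus
\[
D^2-D=X_1+X_2,\qquad\|X_1\|_p^p\lesssim\La^2W(1),\qquad\|X_2\|_1\lesssim\delta.
\]
The operator $B-B_\La$ has a decomposition with the same bounds. To see this, split its symbol by means of the $\varphi_i^2$, and use \eqref{eq:part} where $q_i\ge C\La$.

For $s\le1$ take $p=1/12$ and $\La=s^{-1/12}$. Then \eqref{eq:four} gives
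\[
n(s;B-P)=N(s;B)\lesssim(s^{-p}\La^2+s^{-2}\La^{2-k})W(1)\lesssim s^{-1/4}W(1).
\]
For $\La=1$ all four operators in \eqref{eq:four} satisfy $\|\cdot\|_2^2\lesssim W(1)$. For the first this follows from \eqref{eq:planch}, and for the last from the case $p=1$ and $\|D\|\lesssim1$. So $\|B-P\|_2^2\lesssim W(1)$. These two bounds imply the claim.
\end{proof}

\begin{prop}\label{prop:upper}
For $0<u\le1$ and $s>0$,
\begin{gather}
\|\SA_u\|_2^2\lesssim W(u),\qquad n(s;\SA-P-\SA_u)\lesssim(u/s)^{1/2}V(u),\label{eq:split}\\
n(u;\SA-P)\lesssim V(u),\label{eq:upper}\\
\|\SA-P\|_2^2+\big|\tr P-(2\pi)^{-d}|\Om|\big|\lesssim W(1).\label{eq:proj}
\end{gather}
\end{prop}

\begin{proof}
The first bound follows from \eqref{eq:planch} and \eqref{eq:doubling}. Next we use Proposition \ref{prop:bulk} and Lemma \ref{lem:cell}, and sum over dyadic ranges of $q_j$ with the help of \eqref{eq:mono}:
\[
\|\SA-P-\SA_u\|_{1/2}^{1/2}\lesssim W(1)+\sum_{u\le q_j<1}q_j^{-3/2}|E_j|\lesssim u^{-3/2}W(u).
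\]
This proves \eqref{eq:split}, which in turn implies \eqref{eq:upper}. Since $\tr B=(2\pi)^{-d}|\Om|+O(W(1))$, the bound \eqref{eq:proj} follows from Proposition \ref{prop:bulk} with $p=1,2$.
\end{proof}

\section{Test operators}\label{sect:test}

In this section $\tau\ge20$ is a large parameter. The notation $O(\tau^{-\infty})$ means $O(\tau^{-k})$ for every $k$, with constants that may depend on the parameters $\La$ and $R$ below.

\subsection{Boxes}
Let $j$ be good, and let $\e>0$ be a small number depending only on $d$, to be fixed in Lemma \ref{lem:test}. Split $\Xi_j$ into boundedly many pieces, on each of which $\z$ varies within $\e E_j^\circ$ and $y(\z)$ varies within $\e E_j$. Replace $\Xi_j$ by the piece of largest measure, so that still $\mu(\Xi_j)\gtrsim|T_j|$. Pick $\eta_j\in\Xi_j$ and set
\[
y_j=y(\eta_j),\qquad T_j^\tau=E_j+\tau JE_j^\circ,\qquad\Pi_j^\pm=y_j\pm\tfrac\tau2J\eta_j+\tfrac\kappa{20}T_j^\tau.
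\]

\begin{lem}\label{lem:boxes}
The boxes $\Pi_j^\pm$ do not meet $\Om$. Each of them meets boundedly many boxes of the same sign, uniformly in $\tau$.
\end{lem}

\begin{proof}
The homothety with centre $y_j$ and ratio $1/\tau$ maps $\Om$ into itself, and $\Pi_j^\pm$ into $w_{\pm1}(\eta_j)+\kappa T_j$. So the first assertion follows from (a).

By (b), each point of $\Pi_j^\pm$ has the form $y\pm\tau J\z/2$, where
\[
y\in z_j+CE_j,\qquad y+\tfrac\kappa2E_j\subset\Om,\qquad\z\in\z_j+\tfrac12E_j^\circ.
\]
Suppose that it has a similar representation $\hat y\pm\tau J\hat\z/2$ as a point of $\Pi_i^\pm$. Then, by \eqref{eq:height},
\[
\z\cdot(y-\hat y)=\hat\z\cdot(y-\hat y)=\hat\z\cdot(y-z(\hat\z))+\hat\z\cdot(z(\hat\z)-\hat y)\le C.
\]
Hence $\z\cdot(z(\z)-\hat y)\le C$. Lemma \ref{lem:cap} gives $\hat y\in z_j+CE_j$ and $E_i\subset CM(\hat y)\subset CE_j$. Thus $z_i\in z_j+CE_j$, and by symmetry $E_j\subset CE_i$. It remains to use \eqref{eq:pack}.
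\end{proof}

Let $\chi_j^\pm$ be a real symbol adapted to an ellipsoid comparable with $\Pi_j^\pm$. We take it equal to $1$ on the concentric copy of $\Pi_j^\pm$ of ratio $1/4$, and supported in the copy of ratio $1/2$. Put $K_j^\pm=\op(\chi_j^\pm)$.

Multiply $\chi_j^\pm\#\chi_j^\pm$ by an adapted cutoff which is supported in $\Pi_j^\pm$ and equals $1$ on $\supp\chi_j^\pm$. Let $B_j^\pm$ be the operator with this symbol. The parameters of the ellipsoid are $\gtrsim\tau$, and its volume is $\lesssim\tau^{2d}|T_j|$. So \eqref{eq:moyal} and Lemma \ref{lem:cell} give
\begin{equation}\label{eq:K}
\|K_j^\pm\|+\|B_j^\pm\|\lesssim1,\quad\|K_j^\pm\|_1\lesssim\tau^{2d}|T_j|,\quad\|(K_j^\pm)^2-B_j^\pm\|_1=O(\tau^{-\infty})|T_j|.
\end{equation}

\subsection{A single cell}
It is essential that the lower bound in the next lemma does not deteriorate as $\tau$ grows.

\begin{lem}\label{lem:test}
Let $\La\ge1$, and let $\tau$ be large, depending on $\La$. Let $j$ be good, with $q_j\le c_1u$, where $u\le1$ and $c_1=c_1(d)$ is small. Suppose that $E_j$ has no parameter in $(\La,\tau^2]$. Then there is an operator $Z_j$ with $\|Z_j\|\le1$, the Fourier transform of whose symbol is supported in $\tau(\z_j+\frac12E_j^\circ)$, such that
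\[
\re\tr\SA_uZ_j\ge c(\La)\frac{|E_j|}{q_j},\qquad\|K_j^-Z_jK_j^+-Z_j\|_1=O(\tau^{-\infty})|T_j|.
\]
\end{lem}

\begin{proof}
We use Williamson coordinates for $E=E_j=\Sigma^{1/2}\BB$, centred at $y_j$. Let $m$ be the number of parameters $\nu_i\le\La$, and split $z=(z',z'')$ accordingly. Since $q_j$ is small, $m\ge1$.

\emph{Step 1: boundary points.} Choose a maximal family $\z^p\in\Xi_j$ such that, with $y^p=y(\z^p)$, the points $(\Sigma^{-1/2}y^p)''$ are $\tau^{-1}$-separated. If $m=d$, the family has one element. Since $\nu_i>\tau^2$ for $i>m$, we have $|(\Sigma^{-1/2}J\z)''|\lesssim\tau^{-2}$ on $\Xi_j$. So for each $w\in w_1(\Xi_j)$ the point $(\Sigma^{-1/2}w)''$ is within $C/\tau$ of some $(\Sigma^{-1/2}y^p)''$. The set $w_1(\Xi_j)\subset CT_j$ has volume $\gtrsim|T_j|$. Hence the number of indices $p$ is $\asymp\tau^{2d-2m}$.

\emph{Step 2: oscillation at one point.} Fix a Schwartz function $F\ge0$ with $F\ge1$ on $\BB$, whose Fourier transform is supported in $\e\BB$. Put
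\[
f_p(r)=\int_{\Om^p}F(v)\,e^{ir\Sigma^{1/2}\z^p\cdot v}\,dv,\qquad\Om^p=\tau\Sigma^{-1/2}(\Om-y^p).
\]
The vector $\Sigma^{1/2}\z^p$ is bounded, and $\Sigma^{1/2}\z^p\cdot v\le0$ on $\Om^p$. So $f_p$ is analytic in the lower half-plane, and $f_p$, $f_p'$ are uniformly bounded in its closure.

The convex set $\Om^p\supset\Sigma^{-1/2}(\Om-y^p)$ contains the origin and a unit ball at bounded distance from it. Hence $f_p(0)\gtrsim1$. A locally uniform limit of such functions is non-zero, and so it cannot vanish on $[1,1+\e]$. By compactness, there are $r_p\in[1,1+\e]$ and unimodular numbers $\gamma_p$ such that $\gamma_pf_p(r_p)\gtrsim1$, uniformly in $\tau$ and $\Om$.

\emph{Step 3: the symbol.} Define
\[
\psi(z)=\frac{\tau^{2m}}{\nu_1\cdots\nu_m}\sum_p\gamma_pF\big(\tau\Sigma^{-1/2}(z-y^p)\big)e^{i\tau r_p\z^p\cdot(z-y^p)}.
\]
Its Fourier transform is supported in $\tau(\eta_j+C\e E^\circ)$, which lies in $\tau(\z_j+\frac12E^\circ)$ for small $\e$. By Steps 1 and 2 and \eqref{eq:theta},
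\[
\int_\Om\psi\,dz\gtrsim\nu_{m+1}\cdots\nu_d\gtrsim\La^{-d}|E|/q_j.
\]
The integral of $|\psi|$ outside $y_j+E$ is $O(\tau^{-\infty})\nu_{m+1}\cdots\nu_d$. On $\Om\cap(y_j+E)$ we have $q\lesssim q_j$ by Lemma \ref{lem:cap}. So, if $c_1$ is small, the symbol of $\SA_u$ coincides with $\id_\Om$ a.e.\ on $y_j+E$. By \eqref{eq:planch}, $\re\tr\SA_u\op(\psi)\gtrsim\La^{-d}|E|/q_j$.

\emph{Step 4: the norm and localization.} By \eqref{eq:dual},
\[
\psi^*(z)=\pi^{-m}\sum_p\gamma_p\,e^{-2iJz'\cdot(y^p)'}F_p\big(2\tau^{-1}(\Sigma^{1/2}Jz)',\ \tau(\Sigma^{-1/2}(z-y^p))''\big).
\]
Here $F_p$ is the Fourier transform in $v'$ of $F(v)e^{ir_p\Sigma^{1/2}\z^p\cdot v}$, and these functions form a bounded set in the Schwartz space. Recall that $\nu_i\le\La$ for $i\le m$, that $\nu_i>\tau^2$ for $i>m$, and that the points $\tau(\Sigma^{-1/2}y^p)''$ are $1$-separated. It follows that all derivatives of $\psi^*$ are bounded by constants depending only on $\La$ and their order. By \eqref{eq:cv}, $Z_j=c(\La)\op(\psi)$ is a contraction for a suitable $c(\La)>0$.

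The function $\psi^*$ vanishes unless $z'\in-\frac\tau2J(\eta_j+C\e E^\circ)'$. Cut it off smoothly to the set where $|(\Sigma^{-1/2}z)''|\le C\e$. By \eqref{eq:cv}, this changes $\op(\psi^*)$ by $O(\tau^{-\infty})|T_j|$ in trace norm. Since $|\tau(\Sigma^{-1/2}J\eta_j)''|\lesssim\tau^{-1}$, the truncated symbol is supported in $-\frac\tau2J\eta_j+C\e T_j^\tau$.

For small $\e$ this set is at distance $\gtrsim\sqrt\tau$ from $\supp(1-\chi_j^-)$. Thus \eqref{eq:local} and \eqref{eq:cv} give $\|(1-K_j^-)Z_j\|_1=O(\tau^{-\infty})|T_j|$. We also have $\op(\psi)=U_m\op(\psi^*(-z',z''))$, so the same argument applies to $Z_j(1-K_j^+)$.
\end{proof}

\subsection{A family of cells}
Put $P^\perp=1-P$.

\begin{prop}\label{prop:test}
For each $\La\ge1$ there is $\beta(\La)\in(0,1]$ with the following property. For every $R\ge1$ there are $\tau=\tau(\La,R)\ge\La$ and $u_0=u_0(\La,R)>0$ such that the statement below holds for all $u\le u_0$.

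Let $\CG$ be a set of good indices with $u/R\le q_j\le c_1u$, such that no $E_j$, $j\in\CG$, has a parameter in $(\La,\tau^2]$. Suppose that $S:=\sum_{j\in\CG}|E_j|/q_j\ge uV(u)$. Then there are operators $0\le G_\pm\le1$ such that
\[
\tr G_\pm\le C(\La,R)V(u),\qquad\pm\tr\big(P^\perp\SA_uP^\perp G_\pm\big)\ge\beta(\La)S.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:boxes}, we can split $\CG$ into boundedly many classes, in each of which the three families $\Pi_j^+$, $\Pi_j^-$ and $\z_j+\frac12E_j^\circ$ consist of disjoint sets. Keep the class with the largest share of $S$. Note that $\sum|T_j|\lesssim R^2V(u)$. Call a quantity \emph{negligible} if it is $O(\tau^{-\infty})V(u)$.

By \eqref{eq:K} and \eqref{eq:planch}, Lemma \ref{lem:frame} applies to $K_j^\pm$, $B_j^\pm$ with $\gn=C\tau^{2d}R^2V(u)$. We obtain operators $\Phi^\pm$, $\Psi^\pm$, $D^\pm$, $B^\pm$, for which all four errors in that lemma are negligible. Let
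\[
\mathbf Z=\bigoplus Z_j,\qquad Z=\sum Z_j,\qquad X^\pm=\Psi^\pm(\Psi^\pm)^*,\qquad X=\Psi^-\mathbf Z(\Psi^+)^*.
\]
Since $\Phi^-\mathbf Z(\Phi^+)^*=\sum K_j^-Z_jK_j^+$, the norm $\|X-Z\|_1$ is negligible. Up to negligible errors,
\[
\|X\|_2^2\approx\tr(\mathbf Z^*D^-\mathbf ZD^+)=\sum\|K_j^-Z_jK_j^+\|_2^2\approx\sum\|Z_j\|_2^2=\|Z\|_2^2.
\]
The last equality holds because the symbols have disjoint Fourier supports. Since $\|X\|\lesssim1$, it follows that
\[
\|Z-X\|_2^2=\|Z\|_2^2-\|X\|_2^2-2\re\tr(Z-X)X^*
\]
is negligible too.

Define $G_\pm=X^++X^-\pm(X+X^*)$. As $\|\mathbf Z\|\le1$, we have $0\le G_\pm\le2(X^++X^-)$. Hence $\|G_\pm\|\lesssim1$ and $\tr G_\pm\lesssim\gn$. The symbols of $B^\pm$ vanish on $\Om$, so $\tr\SA_uB^\pm=\tr\SA B^\pm=0$. Moreover, $\|\SA_u\|_2V(u)^{1/2}\lesssim uV(u)\le S$. Therefore, by Lemma \ref{lem:test},
\begin{equation}\label{eq:G}
\pm\tr\SA_uG_\pm=2\re\tr\SA_uZ+O(\tau^{-\infty})S\ge\big(c(\La)-O(\tau^{-\infty})\big)S.
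\end{equation}

It remains to insert the projections. By \eqref{eq:proj} and \eqref{eq:mono},
\[
|\tr PB^\pm|=|\tr(P-\SA)B^\pm|\lesssim(W(1)\gn)^{1/2}\lesssim u^{1/2}\tau^dRV(u).
\]
Thus $\tr PG_\pm\lesssim(O(\tau^{-\infty})+u^{1/2}\tau^dR)V(u)$. Replacing $\SA_u$ by $P^\perp\SA_uP^\perp$ changes the left-hand side of \eqref{eq:G} by at most
\[
2\|\SA_u\|_2\|PG_\pm\|_2\lesssim\big(O(\tau^{-\infty})+u^{1/2}\tau^dR\big)^{1/2}S.
\]
Choose first $\tau$ large and then $u_0$ small. Finally, divide $G_\pm$ by a constant depending only on $d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{sect:proofs}

\subsection{Choice of scales}

\begin{lem}\label{lem:scales}
For each $L\ge1$ there is $C_L\ge1$, depending only on $L$ and $d$, with the following property. For every $t\le q_*/C_L$ there are $u\in[t/C_L,t]$ and operators $0\le G_\pm\le1$ such that
\[
\tr G_\pm\le C_LV(u),\qquad\pm\tr\big(P^\perp\SA_uP^\perp G_\pm\big)\ge L\,uV(u).
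\]
\end{lem}

\begin{proof}
Fix $\alpha=\alpha(d)\in(0,1)$ so small that the sets $\CG_l=\CG(\alpha^lt)$, $l\ge1$, of Proposition \ref{prop:good} are disjoint, and $\alpha^{l+1}t\le q_j\le c_1\alpha^{l-1}t$ for $j\in\CG_l$. Let $C_0=C_0(d)$ be large. Starting with $\La_0=1$, define for $i=0,\dots,d$
\[
k_i=\lceil C_0L/\beta(\La_i)\rceil,\qquad R_i=\alpha^{-k_i-1},\qquad\La_{i+1}=\tau(\La_i,R_i)^2.
\]
Each $E_j$ has $d$ parameters, so they miss one of the $d+1$ intervals $(\La_i,\La_{i+1}]$. Hence for each $l$ there are an index $i(l)$ and a subset $\CG_l'\subset\CG_l$, all of whose cells miss the interval with index $i(l)$, such that
\[
\sum_{j\in\CG_l'}|E_j|/q_j\gtrsim\alpha^lt\,V(\alpha^lt).
\]

Among the levels $1\le l\le k_0k_1\cdots k_d$, some value $i$ is taken by $i(l)$ with frequency at least $1/(d+1)$. The same is then true in some block $l_0<l\le l_0+k_i$. Put $u=\alpha^{l_0}t$. Let $\CG$ be the union of the $\CG_l'$ over the levels of this block with $i(l)=i$. By \eqref{eq:mono},
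\[
\sum_{j\in\CG}|E_j|/q_j\gtrsim k_i\,uV(u).
\]
For large $C_0$ this sum is at least $L\,uV(u)/\beta(\La_i)$. Now apply Proposition \ref{prop:test} with $\La_i$ and $R_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for smooth bodies}
The bound \eqref{eq:main1} follows from \eqref{eq:N} and \eqref{eq:upper}. The upper bounds in \eqref{eq:main2} follow from \eqref{eq:upper} and \eqref{eq:proj}, since $n_+(s;\SA)\le\tr P+n(s;\SA-P)$ and $W(1)\lesssim sV(s)$.

For the lower bounds, apply Lemma \ref{lem:scales} with $t=4C_L^2s$, so that $4C_Ls\le u\le4C_L^2s$. Write $\SA'=P^\perp\SA_uP^\perp$ and $m_\pm=n_\pm(2s;P^\perp\SA P^\perp)$. Then
\[
L\,uV(u)\le4s\tr G_\pm+\tr(\pm\SA'-4s)_+\le uV(u)+\int_{4s}^\infty n_\pm(r;\SA')\,dr.
\]
By \eqref{eq:split} and the Ky Fan inequality,
\[
n_\pm(r;\SA')\le
\begin{cases}
m_\pm+C(u/r)^{1/2}V(u),&4s\le r\le u,\\
C(u/r)^2V(u),&r>u.
\end{cases}
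\]
Integrating, we get $LV(u)\le CV(u)+m_\pm$, where $C$ does not depend on $L$. Take $L=C+1$. Then $m_\pm\ge V(u)\gtrsim V(s)$ for all $s\le cq_*$. Since $n_-(s;\SA)\ge m_-$, the lower bound for $n_-$ is proved.

For $n_+$, let $\mathcal L\subset\ran P^\perp$ be a subspace of dimension $m_+$ on which $(\SA g,g)>2s\|g\|^2$ for $g\ne0$. Put $\delta=\sqrt s/2$. By \eqref{eq:upper} and \eqref{eq:mono}, there is a subspace $\mathcal M\subset\ran P$ of codimension $\lesssim V(\delta)\lesssim\sqrt s\,V(s)$ on which $\|(\SA-P)f\|\le\delta\|f\|$. For $f\in\mathcal M$ and $g\in\mathcal L$, not both zero,
\[
(\SA(f+g),f+g)\ge(1-\delta)\|f\|^2-2\delta\|f\|\|g\|+(\SA g,g)>s\|f+g\|^2,
\]
because $2\delta\|f\|\|g\|\le\frac14\|f\|^2+s\|g\|^2$. Together with \eqref{eq:proj} this gives
\[
n_+(s;\SA)\ge(2\pi)^{-d}|\Om|+m_+-C\sqrt s\,V(s).
\]
This is the required bound if $c$ is small. \qed

\subsection{General convex bodies}\label{subsect:approx}
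Approximate $\Om$ from inside by smooth bodies $\Om_k$ of positive curvature. Then $\|\SA_{\Om_k}-\SA_\Om\|_2\to0$, and the functions $q$ converge pointwise in the interior of $\Om$. Hence
\[
\limsup_k W_k(s/2)\le W(s)\le\liminf_k W_k(s).
\]
By \eqref{eq:doubling}, for each fixed $s\le1$ and all large $k$, the numbers $W_k(s/2)$ and $W_k(2s)$ are comparable with $W(s)$. For large $k$ we also have
\[
n_\pm(2s;\SA_{\Om_k})\le n_\pm(s;\SA_\Om)\le n_\pm(s/2;\SA_{\Om_k}),\qquad N(s;\SA_\Om)\le3N(s/2;\SA_{\Om_k}).
\]
This proves Theorem \ref{thm:main}. \qed

The same limit shows that \eqref{eq:top} and the bound for $W$ in \eqref{eq:doubling} hold for every convex body. So does \eqref{eq:proj}, if $P$ is the projection constructed for $\Om_k$ with $k$ large.

\subsection{Proof of Corollary \ref{cor:decay}}
For a fixed body the parameters of all the ellipsoids $E(\z)$ are bounded. So \eqref{eq:qm} gives $q(z)\le|M(z)|\le C_\Om q(z)$. By \eqref{eq:doubling}, $W\asymp w$ with constants depending on $\Om$.

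By \cite{BL}, for small $s$,
\[
s(\log1/s)^{2d-1}\lesssim w(s)\lesssim s^{2/(2d+1)},
\]
and the lower bound is the exact order for polytopes. By \cite{SW}, the volume of the usual wet part divided by $s^{2/(2d+1)}$ tends to a fixed positive multiple of the affine surface area. Since $s^{-2}w(s)\to\infty$, the term $(2\pi)^{-d}|\Om|$ in \eqref{eq:main2} can be dropped. The assertions now follow by inverting the counting functions. \qed

\subsection{Proof of Corollary \ref{cor:szego}}
By \eqref{eq:N} and \eqref{eq:proj}, $\tr\dist(\SA,\{0,1\})^2\lesssim W(1)$. For $s=cq_*$, the bounds \eqref{eq:main2} and \eqref{eq:top} give
\[
\sum_k\big(\lambda_k^{(-)}\big)^2\ge s^2n_-(s;\SA)\gtrsim W(1).
\]
This proves the first assertion.

The trace formula is exact for $f(t)=t^2$, by \eqref{eq:planch}. Subtracting a multiple of $t^2$, we may therefore assume that $f'(1)=0$. Then
\[
|f(t)-f(1)\id_{(1/2,\infty)}(t)|\lesssim\|f''\|_\infty\dist(t,\{0,1\})^2.
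\]
It remains to use \eqref{eq:proj} and the bound $|n_+(1/2;\SA)-\tr P|\le n(1/4;\SA-P)\lesssim W(1)$.

Finally, let $q(z)<1$, where $z=z(\z)$, so that $\nu_1\lesssim1$. The number $\nu_1^{-2}=\|\Sigma^{-1/2}J\Sigma^{-1/2}\|^2$ is at most a constant times the sum of the principal $2\times2$ minors of $\Sigma^{-1}$. Hence the section of $M(z)$ by some coordinate $2$-plane has area $\lesssim1$. This section is the Macbeath region of $z$ in the parallel section of $\Om$.

In a planar convex body of area $a$, the points whose Macbeath regions have area $\lesssim1$ form a set of measure $\lesssim a^{1/3}$, see \cite{BL}. Here $a\lesssim R^2$. Integration over the other $2d-2$ coordinates gives $W(1)\lesssim R^{2d-4/3}$. \qed

\end{document}
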